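# Expulsion and trapping of dark solitons in mode-locked laser pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with a proved error bound, the equations of motion of a dark soliton inside the chirped bright pulse of a normal-dispersion mode-locked laser. The result covers black and gray solitons, a general fast saturable absorber, gain saturation and spectral filtering. For every concave absorber and a parabolic filter, almost every soliton is expelled, and the lifetime distribution has an exponential tail with an explicit rate. No single-peaked filter can stabilize a soliton at the pulse center. An arbitrarily shallow spectral notch can, when the absorber is strictly concave and the main filter is weak.

## I. Introduction

Dark solitons are the basic localized excitations of the defocusing nonlinear Schrödinger equation (NLSE) [1], which describes both normally dispersive fibers and repulsive condensates. Since they are holes in a background wave, their motion depends on the processes that sustain that wave.

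In a mode-locked laser the background is a chirped pulse maintained by gain and loss. Woodward and Kelleher [2] found numerically that dark solitons form inside this pulse during start-up and survive for up to hundreds of round trips. All of their solitons eventually left the pulse, which they attributed to its slope and to collisions. A power law fitted the lifetimes below about 50 round trips and failed above that. They left open a quantitative relation between decay mechanism and lifetime.

Existing theories address parts of this problem. Formal perturbation theory describes gain and loss on a uniform background, including the shelf of radiation that the soliton emits [3–5], and has been applied to lasers [6]. Nonlinear gain is known to stabilize dark solitons on such a background [7]. Motion on a conservative, nonuniform flow follows from modulation and Hamiltonian theories [8,9]. Rigorous work includes the spectral analysis of Ginzburg–Landau holes [10] and the effective dynamics of gray solitons in a slowly varying momentum field [11]. In a laser pulse, flow and dissipation act at the same order, the background vanishes in the wings, and the long-lived solitons are close to black.

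Here we prove an equation of motion that includes all of these features. We then use it to establish the expulsion observed in Ref. [2], to compute the tail of the lifetime distribution, and to show how expulsion can be prevented.

## II. Analytical Methods

### A. Laser model

We use a distributed master equation of Haus type [12]:

$$u_t=\tfrac i2u_{xx}-i|u|^2u+\epsilon R,\qquad R=\big[g(\epsilon\|u\|_2^2)+q(|u|^2)\big]u-F(-i\partial_x)u. \tag{1}$$

The field $u$ is the conjugate envelope in units of $\sqrt P$, where $P$ is the peak power. Distance $t$ is in units of $1/\gamma P$ and retarded time $x$ is in units of $\sqrt{\beta_2/\gamma P}$. The smooth real functions $g$ and $q$ describe the saturated gain and the absorber.

The filter loss is $F(k)=Dk^2+F_1(k)$, with $D>0$ and $F_1$ a real, even Schwartz function. A Gaussian bandpass filter has $F_1=0$. Small $\epsilon$ corresponds to a pulse much longer than a dark soliton.

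In the slow variables $X=\epsilon x$ and $T=\epsilon t$, the background $\sqrt\rho\,e^{i\theta}$ is defined by $\theta_x=v$, $\theta_t=-\rho-v^2/2$ and

$$\rho_T+(\rho v)_X=2N\rho,\qquad v_T+vv_X+\rho_X=0,\qquad N=G(\rho)-F(v). \tag{2}$$

Here $G(\cdot)=g(\int\rho\,dX)+q(\cdot)$. We call the background *regular* if $v$ is bounded and if $\sqrt\rho$, $v_X$ and $N-N_\infty(T)$ are bounded in every Sobolev space $H^j(dX)$, for some bounded $N_\infty$.

A stationary pulse of unit peak power satisfies

$$\rho=1-\frac{v^2}2,\qquad v_X=h(v)\equiv\frac{2\rho N}{1-3v^2/2},\qquad v(0)=0. \tag{3}$$

This is the known strongly chirped dissipative soliton [13]. Smoothness requires $N=0$ at the *sonic points* $v^2=\rho=2/3$, which fixes the saturated gain. By a *pulse* we mean a solution of Eq. (3) with $h/\rho>0$ on $|v|\le\sqrt2$. It decays exponentially and is regular.

For $F=Dk^2$ we have $G(2/3)=2D/3$ and

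$$h=\frac23\rho\left[2D+\frac{G(\rho)-G(2/3)}{\rho-2/3}\right],\qquad h_c\equiv h|_{\rho=2/3}=\frac49\big[2D+G'(\tfrac23)\big]. \tag{4}$$

Every increasing $q$ therefore supports a pulse at this gain.

### B. Dark soliton analysis

With the background phase removed, a dark soliton centered at $x_s$ is

$$U=\nu\tanh\nu\xi+iw,\qquad S\equiv\rho-|U|^2=U_\xi=\nu^2\operatorname{sech}^2\nu\xi .$$

Here $\xi=x-x_s$, $w=\lambda-v/2$, $\nu^2=\rho-w^2$, and $\lambda$ is the Zakharov–Shabat eigenvalue. The soliton is black when $w=0$. With dots denoting $d/dT$, its equations of motion are

$$\dot X=v+w,\qquad \dot\lambda=\Gamma w+\Phi, \tag{5}$$

$$\Gamma=\int_0^1G(w^2+\nu^2s^2)\,ds-F(v),\qquad \Phi=\frac{\pi}{4\nu}\int_0^\infty\frac{k\,[F(v+k)-F(v-k)]}{\sinh^2(\pi k/2\nu)}\,dk. \tag{6}$$

For $F=Dk^2$, $\Phi=\frac43Dv\nu^2$. Without dissipation $\lambda$ is constant, as in Ref. [8].

The force is an overlap integral. Set

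$$W_0=[G(|U|^2)-G(\rho)]U-[F(v-i\partial_\xi)-F(v)]U .$$

In the first term we substitute $s=\tanh\nu\xi$. In the second we use Parseval's identity with $\hat S=\pi k/\sinh(\pi k/2\nu)$. This gives

$$\Lambda\equiv\frac1{2\nu}\int S\operatorname{Im}W_0\,d\xi=(\Gamma-N)w+\Phi. \tag{7}$$

Let $b=N-v_X/2$. Along an orbit, Eq. (2) gives $\dot\rho=2b\rho+w\rho_X$ and $\dot v=wv_X-\rho_X$, so

$$\frac{d\nu^2}{dT}=2b\nu^2-2w\Lambda. \tag{8}$$

Since $\Lambda=O(\nu^2)$, the depth cannot vanish at finite $T$.

**Theorem 1.** *Let the background be regular for $0\le T<T_1\le\infty$. Let $(X_*,\lambda_*)$ be an orbit of Eq. (5) with $\nu\ge\nu_0>0$, and let a star denote values on this orbit. Take*

$$u(x,0)=e^{i\theta}\Big[\sqrt{\rho/\rho_*}\;U_*(x-X_*/\epsilon)+\epsilon^{1/4}\phi(x)\Big],\qquad\|\phi\|_{H^4}\le1 .$$

*There are $C,c>0$, depending only on the model, the background bounds and $\nu_0$, with the following property. For small $\epsilon$, the solution of Eq. (1) exists for $T<\min\{T_1,c\ln(1/\epsilon)\}$, and there are $C^1$ functions $x_s(t),\lambda(t),\alpha_s(t)$ such that*

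$$|\epsilon x_s-X_*|+|\lambda-\lambda_*|+\big\||u|^2-\rho+S\big\|_2+\sup_x\frac{|e^{-i(\theta+\alpha_s)}u-U|}{\sqrt{1+|\xi|}}\le C\epsilon^{1/4}e^{CT}.$$

*The parameters of $U$ and $S$ are evaluated at $(\epsilon x_s,\lambda)$.*

The proof is given in the Appendix. The bound includes all emitted radiation, and stability of the background is not assumed.

## III. Dark Soliton Expulsion and Lifetime

On a stationary pulse, Eq. (5) becomes

$$\ddot X=\tfrac12h\dot X+\Gamma\,(\dot X-v)+\Phi. \tag{9}$$

For a black soliton, $\dot X=v$ and the first term equals $-\rho_X/2$. This is the slope mechanism proposed in Ref. [2]. For a soliton at rest that term vanishes, and gain and loss determine the direction of the force.

The black soliton at the center is an equilibrium. Its growth exponents $z$ solve

$$z^2-(\tfrac12h_0+\Gamma_0)z-h_0(\Phi_0-\Gamma_0)=0, \tag{10}$$

where

$$h_0=2[G(1)-F(0)]>0,\qquad \Gamma_0=\int_0^1G(s^2)\,ds-F(0),\qquad \Phi_0=\frac\pi2\int_0^\infty\frac{kF'(k)\,dk}{\sinh^2(\pi k/2)} .$$

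Fix any exit position $X_e>0$. For a soliton born in $|X|<X_e$, let $\tau$ be the first $T$ at which $|X|=X_e$. Let $\tau_\epsilon$ be the corresponding lifetime of $\epsilon x_s$ in Eq. (1), with initial data as in Theorem 1.

**Theorem 2.** *Consider a pulse with $F=Dk^2$ and $q$ concave on $[0,1]$.*

*(i) The center is a saddle. Every orbit off its stable curve $\Sigma$ has $|X|\to\infty$, and no orbit reverses direction more than once.*

*(ii) Let $\kappa$ be the positive root of Eq. (10). A black soliton born at $X_0\to0$ has lifetime*

$$\tau=\kappa^{-1}\ln(1/|X_0|)+\mathrm{const}+o(1).$$

*(iii) Let the birth values $(X,\lambda)$ have a continuous density with compact support in $\{\nu>0,\ |X|<X_e\}$. Then*

$$\lim_{\epsilon\to0}\Pr(\tau_\epsilon>T)=\Pr(\tau>T)=[C_1+o(1)]\,e^{-\kappa T}\qquad(T\to\infty), \tag{11}$$

*and $C_1>0$ if the density is nonzero somewhere on $\Sigma$.*

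The hypothesis includes linear and cubic–quintic absorbers, and the two-level law $q\propto-(1+\rho/\rho_{\rm sat})^{-1}$.

*Proof.* (i) At a turning point, $w=-v$ and $\nu^2=1-3v^2/2$. The argument of $G$ in Eq. (6) then has mean $2/3-\nu^2/3$. Bounding $G$ by its tangent at $2/3$ gives

$$\Gamma\le\tfrac23D-\tfrac13G'(\tfrac23)\nu^2-Dv^2=\tfrac13\big[2D-G'(\tfrac23)\big]\nu^2 .$$

Whenever $\dot X=0$ we therefore have

$$\ddot X=\big(\tfrac43D\nu^2-\Gamma\big)v,\qquad \tfrac43D\nu^2-\Gamma\ge\tfrac34h_c\nu^2>0. \tag{12}$$

At $v=0$ this says $\Phi_0>\Gamma_0$, so the center is a saddle. Elsewhere it says that every turning point is a strict minimum of $|X|$. Hence a nonconstant orbit has at most one turning point, and $X$ is eventually monotone.

If $X$ has a finite limit, then $\dot X\to0$, because $\ddot X$ is bounded. By Eq. (12), the limit is either the center or a sonic point with $\nu\to0$. In the second case $2b\to-h_c$ and

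$$\Lambda/\nu^2\to\tfrac43Dv-\tfrac23wG'(\tfrac23),\qquad w=-v,\quad v^2=\tfrac23 .$$

Equations (4) and (8) then give $d\ln\nu^2/dT\to-h_c+2h_c>0$, which contradicts $\nu\to0$.

(ii) A $C^2$ planar flow is $C^1$-conjugate to its linearization near a hyperbolic equilibrium [14]. In a small box around the center, choose coordinates with $\dot y_1=\kappa y_1$ and $\dot y_2=-\kappa'y_2$, where $\kappa'>0$.

By Eq. (12), first arrivals at $|X|=X_e$ are transversal, and $|X|$ increases along both unstable branches. Both branches therefore exit, and

$$\tau=\kappa^{-1}\ln(1/|y_1|)+\tau_\pm+o(1)\qquad(y_1\to0^\pm), \tag{13}$$

uniformly in $y_2$. The curve of black solitons has tangent $(1,h_0)$ in the $(X,\dot X)$ plane. This is transversal to the stable direction $(1,-\kappa')$, so $y_1/X_0$ has a nonzero limit. Reflection symmetry makes the constant the same on both sides.

(iii) Theorem 1 and transversality give $\tau_\epsilon\to\tau$ off the null set $\Sigma$. The distribution of $\tau$ has no atoms, because $\tau$ is smooth off $\Sigma$ and decreases at unit rate along orbits. This proves the first equality.

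Narrow the box in $y_1$ so that it meets $\Sigma$ only at $y_1=0$. The part of the support on which $\tau=\infty$ is compact. A fixed time $T_2$ therefore carries a neighborhood of it into the box, and $\tau$ is bounded on the rest of the support.

By Eq. (13), for large $T$ the event $\tau>T$ is then a strip around $y_1=0$ of width

$$[e^{\kappa\tau_+}+e^{\kappa\tau_-}+o(1)]\,e^{-\kappa(T-T_2)} .$$

Integrating the transported density over this strip gives Eq. (11). ∎

Part (ii) quantifies the clustering of long-lived solitons near the pulse center seen in Ref. [2]. Part (iii) excludes a power-law tail for isolated solitons in this limit.

For a linear absorber, Eq. (4) gives $\rho=\operatorname{sech}^2(X/X_p)$ with $h_0=\sqrt2/X_p$. In this case $\frac12h_0+\Gamma_0=\frac43D$ and $\Phi_0-\Gamma_0=h_0/2$, so

$$\kappa=\tfrac23D+\sqrt{\tfrac49D^2+X_p^{-2}}. \tag{14}$$

As a check of scales, take the values in Ref. [2]: $\beta_2=21.3$ ps²/km, $\gamma=4.9$ W⁻¹km⁻¹ and $P=1.25$ W. The time unit is 1.86 ps, and the chirp range $|v|<\sqrt2$ spans 0.90 nm. The reported bandwidth is 0.9 nm.

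For the reported 116 ps pulse, 121 m cavity and 10 nm filter, Eq. (14) gives a decay constant of about 45 round trips. This estimate assumes a sech² pulse. It is close to the lifetime at which the power-law fit of Ref. [2] fails.

## IV. Filtering and Trapping

Since dissipation determines the force on a soliton at rest, a different filter may be able to reverse that force.

**Theorem 3.** *(i) If $F$ is nondecreasing for $k\ge0$, the center of any pulse is a linearly unstable equilibrium of Eq. (9), whatever the absorber.*

*(ii) Take a pulse as in Theorem 2, with*

$$\tfrac43D<\Delta\equiv2q(\tfrac23)-q(1)-\int_0^1q(s^2)\,ds. \tag{15}$$

*Let $j$ be smooth, even, nonincreasing on $[0,1]$ and zero beyond it, with $j(0)=1$. Add the notch $F_1=\mu j(k/k_0)$, where $0<\mu<\min_{|v|\le1/2}N$ and $0<k_0\le1/2$, and adjust the pump to keep the saturated gain fixed. Then the pulse persists, and its center is an asymptotically stable equilibrium of Eq. (9) if*

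$$\mu\left[\frac{\pi k_0}{2\sinh^2(\pi k_0/2)}-1\right]>\frac43D-\int_0^1G(s^2)\,ds. \tag{16}$$

*For an open, $\epsilon$-independent set of birth values, the soliton of Eq. (1) then remains inside the pulse at least until $t=c\,\epsilon^{-1}\ln(1/\epsilon)$.*

*Proof.* (i) Here $\Phi_0>0$. If $\Gamma_0\le0$, the product of the roots of Eq. (10) is negative. If $\Gamma_0>0$, their sum is positive. In both cases one root has positive real part.

(ii) The notch changes $N$ only for $|v|<1/2$, where $N$ remains positive. Equation (3) therefore still defines a pulse.

The sum of the roots of Eq. (10) is now $\frac43D-\Delta-2\mu<0$. Because $k/\sinh^2(\pi k/2)$ is decreasing,

$$\Phi_0\le\frac43D-\frac{\pi\mu k_0}{2\sinh^2(\pi k_0/2)} .$$

Also $\Gamma_0=\int_0^1G(s^2)\,ds-\mu$. Condition (16) thus gives $\Phi_0<\Gamma_0$, so the product of the roots is positive and both have negative real part. Nearby orbits converge to the center with $\nu$ bounded below, and Theorem 1 applies with $T_1=\infty$. ∎

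Every strictly concave absorber has $\Delta>0$, since Jensen's inequality gives

$$q(1)+\int_0^1q(s^2)\,ds<q(1)+q(\tfrac13)\le2q(\tfrac23).$$

The bracket in Eq. (16) grows as $2/(\pi k_0)$ when $k_0\to0$. An arbitrarily shallow notch therefore suffices if it is narrow enough, with $\epsilon$ taken small afterwards. Physically, a centered black soliton makes the field odd and places a spectral zero on the notch.

## V. Discussion

The notch changes the bright pulse only by $O(\mu)$, yet it turns the center from a saddle into an attractor. The shape of the background alone therefore does not determine whether a dark soliton decays.

The theorems concern one soliton in a distributed, noise-free cavity without Raman scattering. They do not describe the crowded early stage of build-up. A collision shifts $X$ by $O(\epsilon)$, so Eq. (13) suggests that it matters mainly near $\Sigma$, but we have not proved this. Trapping is permanent in Eq. (5). For Eq. (1) it is proved over the logarithmically long interval stated, and an extension to all distances would require a stability theory for the bright pulse itself.

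In conclusion, a dark soliton in a strongly chirped laser pulse obeys the planar system (5), with a controlled error. Concave absorbers with a parabolic filter expel almost every soliton, and the survival probability decays at the explicit rate $\kappa$. A narrow passive notch can instead hold a black soliton at the pulse peak.

## Appendix: Proof of Theorem 1

We combine the modulated energy method [15] with the use of the Zakharov–Shabat eigenvalue in soliton stability [16]. The energy in excess of the soliton's own energy controls the radiation. Its growth rate contains terms linear in the radiation, which we show to be total derivatives up to quadratic errors.

Constants implied by $\lesssim$ and $O(\cdot)$ are independent of $\epsilon$ and $T$. We write $\langle\xi\rangle=1+|\xi|$ and

$$\psi=e^{-i\theta}u,\qquad\eta=\rho-|u|^2,\qquad\mathcal E=\tfrac12(|\psi_x|^2+\eta^2),\qquad H=\int\mathcal E\,dx,\qquad M=\sqrt\epsilon\int\eta\,dx .$$

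From now on $w=\lambda-v/2$, $V=\lambda+v/2$ and $\nu=\sqrt{\rho-w^2}$ are slowly varying functions of $x$. A subscript $s$ denotes their values at $x_s$, and $U,S,W_0,\Lambda$ use those values.

Let $I=\{|\epsilon x-X_*|\le\ell\}$. The constant $\ell$ is chosen so that $\nu\ge\nu_0/2$ on $I$ whenever $|\lambda-\lambda_*|\le\ell$.

### 1. Decomposition of the field

On $I$, define a phase $\alpha(x,t)$ and a number $\lambda(t)$ by

$$e^{-i\alpha}\psi=m=A+i(w+\beta),\qquad\alpha_x=-2\beta,\qquad\beta|_{\partial I}=0, \tag{A1}$$

with $A,\beta$ real. This is a boundary-value problem for $\alpha_x=2w-2\operatorname{Im}(e^{-i\alpha}\psi)$.

Let $n\propto\exp(-2\int^xA)$, normalized by $\int_In=1$. Then $y=\sqrt n\,e^{i(\theta+\alpha)/2}$ solves the Zakharov–Shabat equation $y_x=i\lambda y-u\bar y$.

Fix a smooth, even, compactly supported bump $\omega\ge0$, and define $x_s$ by $\int\omega(\xi)A\,dx=0$. Put

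$$\hat A=\nu\tanh\nu_s\xi,\qquad a=A-\hat A,\qquad r=a+i\beta,$$

$$\delta^2=\|r\|_{H^1(I)}^2+\int_{\mathbb R\setminus I}\mathcal E+M^2+\sqrt\epsilon .$$

We work as long as

$$\delta+|\epsilon x_s-X_*|+|\lambda-\lambda_*|\le\delta_0, \tag{A2}$$

where $\delta_0\le\ell/4$ is a small constant. Then $n\lesssim e^{-c|\xi|}$.

*Solvability.* The linearization of Eq. (A1) maps $(\alpha_1,\lambda_1)$ to $\alpha_{1x}-2A\alpha_1-2\lambda_1$, together with the two end values of $A\alpha_1+\lambda_1$. Multiplying by $n$ and integrating determines $\lambda_1$, with coefficient $2+[n/A]_{\partial I}\ge2$. Integrating inward from the ends then determines $\alpha_1$ through exponentially decaying kernels. The inverse is thus bounded in the supremum norm, uniformly in $\epsilon$.

At $t=0$, the choice $\lambda=\lambda_*$ and

$$\alpha=\operatorname{sgn}(\epsilon x-X_*)\big[\arcsin(w_*/\sqrt{\rho_*})-\arcsin(w/\sqrt\rho)\big]$$

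solves Eq. (A1) with uniform error $O(\epsilon^{1/4})$. The contraction principle gives an exact solution within $O(\epsilon^{1/4})$ of it. Since $\int\omega A_x\ge c$, it has $x_s-X_*/\epsilon=O(\epsilon^{1/4})$ and $\|r\|_\infty\lesssim\epsilon^{1/4}$.

*Continuation.* Under Eq. (A2), $H\lesssim1$. Hence $\|u\|_\infty\lesssim1$, and the bound on $M$ gives $\|u\|_2\lesssim\epsilon^{-1/2}$. The standard estimate

$$\frac d{dt}\|\partial_x^4u\|_2^2\le C\|\partial_x^4u\|_2^2-2\epsilon D\|\partial_x^5u\|_2^2$$

and interpolation give $\|u\|_{H^4}\lesssim\epsilon^{-5/2}$. The solution therefore continues while Eq. (A2) holds. By the implicit function theorem, $\alpha,\lambda,x_s$ continue as $C^1$ functions of $t$.

### 2. Control of the remainder

Define the defect

$$Z=e^{-i\alpha}\psi_x-\eta=m_x-2i\beta m-\eta,$$

which vanishes on an exact soliton. Since $\eta=\nu^2-A^2-2w\beta-\beta^2$ and $\hat A_x+\hat A^2-\nu^2=O(\epsilon)$,

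$$\begin{aligned}\beta_x-2\hat A\beta&=\operatorname{Im}Z+2a\beta+O(\epsilon),\\ a_x+2\hat Aa+4w\beta&=\operatorname{Re}Z-a^2-3\beta^2+O(\epsilon).\end{aligned} \tag{A3}$$

Integrate the first equation inward from $\partial I$ and the second outward from $x_s$. The free constant in $a$ is fixed by $\int\omega a=O(\epsilon)$. All kernels decay exponentially, so for small $\|r\|_\infty$,

$$\|r\|_{H^1(I)}+\sqrt\epsilon\asymp\|Z\|_{L^2(I)}+\sqrt\epsilon. \tag{A4}$$

Initially, $\psi_x$ and $\eta$ are within $O(\epsilon^{1/4})$ of $S$ in $L^2$. Also $\alpha=O(\epsilon^{1/4}+\epsilon|\xi|)$ and $M=O(\epsilon^{1/4})$. Hence $\delta(0)\lesssim\epsilon^{1/4}$.

Expanding the squares gives the identity

$$\mathcal E=\mathcal E_++\nu^2A_x-\big(\tfrac13A^3+A\beta^2\big)_x+w_x\operatorname{Im}Z-\tfrac12w_x^2, \tag{A5}$$

$$\mathcal E_+=\tfrac12(\operatorname{Re}Z-2w\beta)^2+\tfrac12\beta_x^2+2\beta^2(\rho-\beta^2).$$

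Let $\chi$ be a cutoff supported in $I$, equal to 1 on the middle half of $I$, with $|\chi_x|\lesssim\epsilon$. Multiply Eq. (A5) by $\chi$ and integrate.

The terms containing $w_x$ contribute $O(\sqrt\epsilon)$. In the two preceding terms, integration by parts shows that replacing $(A,\beta)$ by $(\hat A,0)$ costs $O(\epsilon\int_I|r|)=O(\sqrt\epsilon)$. After this replacement they give $\int\chi(\nu^2-\hat A^2)\hat A_x=\frac43\nu_s^3+O(\epsilon)$. Thus

$$H-\tfrac43\nu_s^3=\int\chi\mathcal E_++\int(1-\chi)\mathcal E+O(\sqrt\epsilon).$$

On $I$ we have $|Z|^2\lesssim\mathcal E_++\epsilon^2$ and $|Z|^2\le4\mathcal E$. Both integrands are also $\lesssim|r|^2+|r_x|^2+\epsilon^2$ there. By Eq. (A4), for a large constant $C_0$,

$$\mathcal L\equiv H-\tfrac43\nu_s^3+M^2+C_0\sqrt\epsilon\asymp\delta^2. \tag{A6}$$

Now set $f=e^{-i\alpha_s}\psi-U$ and $\eta_1=\eta-S$. On $I$ we have $|\alpha-\alpha_s|\le2\delta|\xi|^{1/2}$ and $f_x=e^{i(\alpha-\alpha_s)}(Z+\eta)-S$. Using also the energy outside $I$, we obtain on the whole line

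$$\|f_x\|_2+\|\eta_1\|_2\lesssim\delta,\qquad|f|\lesssim\delta\langle\xi\rangle^{1/2}. \tag{A7}$$

*Local terms.* We write $\mathrm{lin}$ for any expression $\operatorname{Re}\int_I\varphi(\xi)Z\,dx$ of the following kind. The kernel $\varphi$ depends smoothly on $\lambda$ and on the background values at $x_s$. It is bounded and decays faster than any power of $\xi$, as do its derivatives in these parameters. In particular, $\mathrm{lin}=O(\delta)$.

Pairing $a$, $\beta$, $\operatorname{Re}f$ or $\operatorname{Im}f$ with a real kernel of this kind gives $\mathrm{lin}+O(\delta^2)$. For $a$ and $\beta$, freeze the coefficients of Eq. (A3) at $x_s$. The omitted terms are $O(\delta^2\langle\xi\rangle)$, and the exponentially decaying solution kernels preserve rapid decay. For $f$, use in addition

$$f=r-2iU\int_0^\xi\beta\,d\xi'+O(\delta^2\langle\xi\rangle)\qquad\text{on }I .$$

### 3. Motion of the soliton

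Let $W=e^{-i\theta}R-N\psi$. Equations (1) and (2) become

$$\psi_t+v\psi_x=iY+\epsilon(b\psi+W),\qquad Y=\tfrac12\psi_{xx}+\eta\psi,\qquad\rho_t+v\rho_x=2\epsilon b\rho. \tag{A8}$$

With $K$ the convolution kernel of $F_1$,

$$\begin{aligned}W={}&[O(\sqrt\epsilon M)+q(\rho-\eta)-q(\rho)]\psi+D(\psi_{xx}+2iv\psi_x+iv_x\psi)\\&-\int K(y)\big[e^{i\theta(x-y)-i\theta(x)}\psi(x-y)-e^{-ivy}\psi(x)\big]dy .\end{aligned}$$

We use $\theta(x-y)-\theta(x)=-vy+O(\epsilon y^2)$, the bound $\|f(\cdot-y)-f\|_2\le|y|\,\|f_x\|_2$, the bound $\|\psi\|_2\lesssim\epsilon^{-1/2}$, and Eq. (A7). They give

$$e^{-i\alpha_s}W=W_0+Df_{xx}+W_1,\qquad e^{-i\alpha_s}Y=iw_sS+\tfrac12f_{xx}+Y_1,\qquad\|W_1\|_2+\|Y_1\|_2\lesssim\delta, \tag{A9}$$

where $Y_1=\eta_1(U+f)+Sf$.

Moreover $\eta_1=-2\operatorname{Re}(\bar Uf)-|f|^2+O(\epsilon|\xi|)$. Taylor expansion in $f$ therefore shows that the real pairing of $W_1$, $Y_1$, $\eta_1$, $f_x$ or $f_{xx}$ with a Schwartz kernel is $\mathrm{lin}+O(\delta^2)$.

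Next substitute $\psi=e^{i\alpha}m$ in Eq. (A8). With $p=Z+\eta$, we have $e^{-i\alpha}\psi_{xx}=p_x-2i\beta p$ and $\eta_x=\rho_x-2\operatorname{Re}(\bar mp)$. The result is the exact equation

$$m_t+(Vm)_x=\tfrac i2(Z+\rho)_x+\epsilon\mathcal R-i\zeta m, \tag{A10}$$

where

$$\zeta=\alpha_t+V\alpha_x+\operatorname{Re}Z,\qquad\mathcal R=Nm+e^{-i\alpha}W=DZ_x+O(1+|Z|).$$

Because $w_t+(Vw)_x=\lambda_t+\rho_x/2$, the imaginary part of Eq. (A10) is

$$(n\zeta)_x=2n(\lambda_t-\epsilon\operatorname{Im}\mathcal R). \tag{A11}$$

Differentiating the boundary condition in Eq. (A1) gives $|\zeta|\lesssim\epsilon^{-C}+|\lambda_t|$ on $\partial I$, where $n=O(e^{-c/\epsilon})$. Integrating Eq. (A11) over $I$ therefore gives $\dot\lambda=\int_In\operatorname{Im}\mathcal R$, up to an exponentially small error.

Insert Eq. (A9) and integrate the $f_{xx}$ term by parts once. Then expand $n$ about $S/2\nu_s$ and $e^{-i(\alpha-\alpha_s)}$ about 1. The first-order corrections are linear in $a$ and $\beta$, so

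$$\dot\lambda=N_sw_s+\Lambda+\mathrm{lin}+O(\delta^2). \tag{A12}$$

Integrating Eq. (A11) inward from the ends now gives $|\zeta|\lesssim\epsilon(1+|Z|)$ on the middle half of $I$. There,

$$m_t+Vm_x=(\tfrac i2+\epsilon D)Z_x+O\big(\epsilon(1+|Z|)\big). \tag{A13}$$

Let $\sigma=dx_s/dt-V_s$. Differentiating $\int\omega A=0$ and using Eq. (A13) gives $\sigma\int\omega A_x=-\frac12\int\omega'\operatorname{Im}Z+O(\epsilon)$. Hence

$$\sigma=\mathrm{lin}+O(\delta^2). \tag{A14}$$

By Eq. (7), the pair $(\epsilon x_s,\lambda)$ therefore satisfies Eq. (5) with error $\mathrm{lin}+O(\delta^2)$.

### 4. Energy balance

Equation (A8) and integration by parts give

$$\dot H=\int\Big[(b-\tfrac12v_X)|\psi_x|^2+(2b+\tfrac12v_X)\eta^2+\epsilon b_X\operatorname{Re}(\bar\psi\psi_x)-2\operatorname{Re}(\bar YW)\Big]dx .$$

The third term is $O(\sqrt\epsilon)$. In the others we insert Eqs. (A7) and (A9).

Since $\int S^2=\frac43\nu_s^3$, the soliton contributes $4b_s\nu_s^3-4\nu_sw_s\Lambda+O(\epsilon)$. The cross terms are $\mathrm{lin}+O(\delta^2)$. The products of remainders are at most

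$$-D\|f_{xx}\|_2^2+C\delta\|f_{xx}\|_2+C\delta^2\le C'\delta^2 .$$

On the other hand, the calculation leading to Eq. (8), with Eqs. (A12) and (A14), gives

$$\frac d{dT}\tfrac43\nu_s^3=4b_s\nu_s^3-4\nu_sw_s\Lambda+\mathrm{lin}+O(\delta^2).$$

The leading terms thus cancel in $\dot{\mathcal L}$.

Finally,

$$\dot M=2\sqrt\epsilon\int\big[N\eta-\operatorname{Re}(\bar\psi W)\big]dx=O(\delta).$$

For the first term, split off $N_\infty$ and use $\|N-N_\infty\|_{L^2(dx)}\lesssim\epsilon^{-1/2}$. For the second, use Eq. (A9) and one integration by parts. Altogether,

$$\dot{\mathcal L}\le\mathrm{lin}+C\delta^2. \tag{A15}$$

### 5. Averaging and conclusion

Let $\varphi$ be the kernel of the local term in Eq. (A15). Let $\Psi$ be its bounded antiderivative with $\int\Psi S=0$. Put $L=\epsilon^{-1/2}$, and let $\chi_L(\xi)$ be a cutoff equal to 1 for $|\xi|\le L$ and to 0 for $|\xi|\ge2L$, with $|\chi_L'|\lesssim1/L$.

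Subtracting $\hat A+iw$ from $m$ in Eq. (A13) gives

$$r_t+(Vr)_x=(\tfrac i2+\epsilon D)Z_x+\sigma S+O\big(\epsilon(1+|Z|)\big).$$

Test this equation against $\chi_L\Psi$. The term in $\sigma S$ is exponentially small, and the parameters of $\Psi$ change at rate $O(\epsilon)$. Hence

$$\frac d{dt}\int\chi_L\Psi r=\int(\chi_L\Psi)_\xi\big[(V-V_s-\sigma)r-(\tfrac i2+\epsilon D)Z\big]+O(\epsilon L).$$

Here $(\chi_L\Psi)_\xi-\varphi$ is $O(L^{-1/2})$ in $L^2$, and $V-V_s-\sigma=O(\delta)$ on the support of $\chi_L$. Also $L^{-1/2}\le\delta$ and $\epsilon L\le\delta^2$. With $Q=\operatorname{Re}\big(2i\int\chi_L\Psi r\big)$, it follows that

$$\operatorname{Re}\int_I\varphi Z=\frac{dQ}{dt}+O(\delta^2),\qquad|Q|\lesssim\epsilon^{-1/4}\delta .$$

Thus $\mathcal L-\epsilon Q\asymp\delta^2$, and Eq. (A15) becomes

$$\frac d{dT}(\mathcal L-\epsilon Q)\le C(\mathcal L-\epsilon Q).$$

Gronwall's inequality gives $\delta\lesssim\epsilon^{1/4}e^{CT}$. Applied to Eqs. (A12) and (A14), it gives the same bound for $|\epsilon x_s-X_*|+|\lambda-\lambda_*|$.

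For small $c$ and $\epsilon$, these bounds strictly improve Eq. (A2) up to $T=c\ln(1/\epsilon)$. By continuity, Eq. (A2) holds on the whole interval of the theorem. Equation (A7) supplies the remaining estimates. ∎
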